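\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\oK}{\overline{K}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}

\begin{document}

\title{A short proof of posterior contraction for\\ deep Gaussian process priors}
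\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finocchio and Schmidt-Hieber proved that the posterior of a deep Gaussian process prior adapts to the composition structure and the smoothness of a regression function. We give a short proof of their model selection and contraction theorems, for the same prior and the same untempered posterior. Both follow from one inequality, which bounds the expected posterior density at a function by the prior masses of two small balls. No tests, sieves or covering numbers are used. The proof also gives a smaller logarithmic factor in the rate and an exponential bound on the remaining posterior mass.
\end{abstract}

\paragraph{Keywords:} Bayesian nonparametrics; composition structure; contraction rates; deep Gaussian processes; small-ball probabilities.

\textbf{MSC 2020:} Primary: 62G08, 62G20; Secondary: 62C10, 60G15.

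\section{Introduction}

Let $\mu$ be a probability measure on $[-1,1]^d$ and suppose that the sample $(\bX,\bY)=(\bX_i,Y_i)_{i\leq n}$ is generated by
\begin{align}\label{eq.model}
    Y_i=f^*(\bX_i)+\xi_i,\quad \bX_i\sim\mu,\quad \xi_i\sim\mathcal N(0,1),\quad i=1,\ldots,n,
\end{align}
where all $\bX_i$ and $\xi_i$ are independent. If $f^*$ is a composition of smooth functions of few variables, it can be estimated much faster than a general function of $d$ variables \cite{SH20}. A single centered Gaussian process prior cannot fully exploit this structure \cite{GRS22}, which motivates the use of compositions of Gaussian processes, known as deep Gaussian processes (DGPs) \cite{DL13}.

Finocchio and Schmidt-Hieber \cite{FSH23} constructed a class of hierarchical DGP priors and derived adaptive posterior contraction rates, which are nearly minimax for several standard families of processes. Their proof follows the testing method of \cite{GGV00,GV17}. Besides a prior mass bound at $f^*,$ it requires entropy bounds for H\"older balls with explicit constants, entropy bounds for unions of composition classes, a partition of the smoothness indices into cells, and a weighted test for each cell.

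DGP priors have also been analyzed in density estimation and classification \cite{BL21} and, by prior mass and entropy bounds, in nonlinear inverse problems \cite{AD23}. For regression, Castillo and Randrianarisoa \cite{CR24} introduce a simpler DGP prior. They work with tempered posteriors, for which prior mass near $f^*$ is sufficient \cite{Z06,BPY19}, and reach the ordinary posterior by adding a prior on the noise variance. These results concern other procedures and do not contain the theorems of \cite{FSH23}.

In this article we prove those theorems directly. Write $B(f,\rho)$ for the sup-norm ball of radius $\rho$ around $f.$ For every prior $\Pi$ and all $f,f^*$ bounded by one, Jensen's inequality and one Gaussian integral give
\begin{align}\label{eq.intro}
    \E_{f^*}\bigg[\frac{d\Pi(\cdot|\bX,\bY)}{d\Pi}(f)\bigg]
    \leq \frac{\exp\big(2n\rho^2-n\|f-f^*\|_{L^2(\mu)}^2/32\big)}{\sqrt{\Pi(B(f,\rho))\,\Pi(B(f^*,\rho))}}.
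\end{align}
To use this, we need prior mass around the alternatives $f$ as well as around $f^*.$ The prior of \cite{FSH23} is conditioned in such a way that every draw is close to a composition of H\"older functions. Hence the small-ball estimate that is needed at $f^*$ in any case also applies at $f.$ Contraction then follows by integrating \eqref{eq.intro} against the prior. Model selection follows from the case $f=f^*$ and the Cauchy--Schwarz inequality.

The small-ball estimate is that of \cite{FSH23}, and we reprove it in full. Our contribution is to replace the remaining steps by \eqref{eq.intro}. The closest earlier arguments that we know of are the test-free proofs of Walker \cite{W04}, Walker, Lijoi and Pr\"unster \cite{WLP07} and Xing \cite{X08a,X08b}, which sum powers of prior masses over a cover of the model. The only result we quote without proof is the classical inequality \eqref{eq.shift} for shifted Gaussian balls.

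Sections~\ref{sec.model} and~\ref{sec.DGP} recall the function classes and the prior. Section~\ref{sec.main} contains the theorems and the two estimates behind them, and Section~\ref{sec.disc} compares the argument with earlier methods. The appendix gives the proofs.

\textit{Notation:} We write $|\cdot|_1$ and $|\cdot|_\infty$ for the usual vector norms, $\bx_S=(x_k)_{k\in S}$ for a subvector, and $\|\cdot\|_\infty$ for the supremum norm. The balls $B(f,\rho)=\{g:\|g-f\|_\infty\leq\rho\}$ are taken in the space of continuous functions on the domain of $f.$ For $\beta>0,$ the largest integer \emph{strictly} smaller than $\beta$ is $\lfloor\beta\rfloor.$ Statements of \cite{FSH23} are numbered as in its arXiv version.

\section{Composition structures}\label{sec.model}

The definitions in this section and the next are those of \cite{FSH23}. Fix a radius $K>0$ and bounds $0<\beta_-<\beta_+<\infty.$ With $[g]_s:=\sup_{\bx\neq\by}|g(\bx)-g(\by)|/|\bx-\by|_\infty^s,$ the H\"older ball $\mC_r^\beta(K)$ consists of the $\lfloor\beta\rfloor$ times differentiable functions $h:[-1,1]^r\to[-1,1]$ such that
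\begin{align}\label{eq.holder}
    2r\sum_{|\bk|_1<\lfloor\beta\rfloor}\|\partial^{\bk}h\|_\infty
    +2^{\beta-\lfloor\beta\rfloor}\sum_{|\bk|_1=\lfloor\beta\rfloor}[\partial^{\bk}h]_{\beta-\lfloor\beta\rfloor}\leq K.
\end{align}

A \emph{graph} $\lambda=(q,\bd,\bt,\mS)$ specifies a depth $q\geq0,$ positive integer widths $\bd=(d_0,\ldots,d_{q+1})$ with $d_0=d$ and $d_{q+1}=1,$ and sets $\mS_{ij}\subseteq\{1,\ldots,d_i\}$ of cardinality $t_i\geq1,$ for $0\leq i\leq q$ and $1\leq j\leq d_{i+1}.$ The composition on $\lambda$ with \emph{components} $h_{ij}:[-1,1]^{t_i}\to[-1,1]$ is
\begin{align*}
    h=h_q\circ\cdots\circ h_0,\quad\text{where}\quad h_i(\bx)=\big(h_{ij}(\bx_{\mS_{ij}})\big)_{j=1}^{d_{i+1}}.
\end{align*}
It has $|\bd|_1-d\leq|\bd|_1-1$ components.

A \emph{composition structure} is a pair $\eta=(\lambda,\bbeta)$ with $\bbeta=(\beta_0,\ldots,\beta_q)$ in $I(\lambda):=[\beta_-,\beta_+]^{q+1}.$ Integration with respect to $d\eta$ means summation over $\lambda$ and Lebesgue integration over $I(\lambda).$ The class $\mF(\eta,K)$ consists of the compositions on $\lambda$ with $h_{ij}\in\mC_{t_i}^{\beta_i}(K)$ for all $i,j.$ We set
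\begin{align*}
    \alpha_i:=\prod_{\ell=i+1}^q(\beta_\ell\wedge1),\qquad \oK:=K\vee1,\qquad c_q:=4(q+1)\oK^q.
\end{align*}
We need two elementary facts about these classes. The second is a version of Lemma~3 in \cite{SH20}.

\begin{lemma}\label{lem.comp}
\begin{enumerate}[label=(\roman*),noitemsep]
    \item If $\lfloor\beta\rfloor<\beta'\leq\beta,$ then $\mC_r^\beta(K)\subseteq\mC_r^{\beta'}(K).$
    \item Let $\eps>0$ and let $g,h$ be compositions on $\lambda$ such that $h_{ij}\in\mC_{t_i}^{\beta_i}(K)$ and $\|g_{ij}-h_{ij}\|_\infty\leq4\eps^{1/\alpha_i}$ for all $i,j.$ Then $\|g-h\|_\infty\leq c_q\eps.$
\end{enumerate}
\end{lemma}

\section{The deep Gaussian process prior}\label{sec.DGP}

{\bf Step 0. Gaussian processes.} For each $\beta>0$ and each positive integer $r,$ let $G^{(\beta,r)}$ be a centered Gaussian process on $[-1,1]^r$ with continuous paths and reproducing kernel Hilbert space (RKHS) $\bbH^{(\beta,r)}.$ The process may depend on $n.$ Define
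\begin{align*}
    \varphi^{(\beta,r,K)}(\delta):=\sup_{h\in\mC_r^\beta(K)}\ \inf_{g\in\bbH^{(\beta,r)}\cap B(h,\delta)}\|g\|^2_{\bbH^{(\beta,r)}}-\log\P\big(\|G^{(\beta,r)}\|_\infty\leq\delta\big).
\end{align*}
For $0<\alpha\leq1,$ positive numbers $\eps_n(\alpha,\beta,r)$ are chosen to satisfy
\begin{align}\label{eq.conc}
    \varphi^{(\beta,r,K)}\big(\eps_n(\alpha,\beta,r)^{1/\alpha}\big)\leq n\eps_n(\alpha,\beta,r)^2.
\end{align}

{\bf Step 1. Conditioning and composition.} Given $\eta,$ put $\delta_i:=\eps_n(\alpha_i,\beta_i,t_i)^{1/\alpha_i}$ and
\begin{align*}
    \mD_i(\eta,K):=B(0,1)\cap\big(\mC_{t_i}^{\beta_i}(K)+B(0,2\delta_i)\big).
\end{align*}
Draw independent components $G_{ij},$ where $G_{ij}$ has the law of $G^{(\beta_i,t_i)}$ conditioned to lie in $\mD_i(\eta,K).$ The law of their composition on $\lambda$ is $\Pi(\cdot|\eta).$

{\bf Step 2. Weights on the structures.} Choose a probability density $\gamma$ with respect to $d\eta$ and rates
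\begin{align}\label{eq.rate}
    \eps_n(\eta)\geq\max_{0\leq i\leq q}\eps_n(\alpha_i,\beta_i,t_i).
\end{align}
With $z_n$ the normalizing constant, $\eta$ is drawn from the density
\begin{align}\label{eq.pi}
    \pi(\eta):=z_n^{-1}e^{-\Psi_n(\eta)}\gamma(\eta),\qquad \Psi_n(\eta):=n\eps_n(\eta)^2+e^{e^{|\bd|_1}}.
\end{align}

{\bf Step 3. Mixture.} The DGP prior is $\Pi:=\int\Pi(\cdot|\eta)\pi(\eta)\,d\eta.$ All choices above are understood to be measurable in $\eta,$ so that the mixture is defined.

\medskip
For a fixed structure, the construction enters only through the next lemma. The prior stays close to $\mF(\eta,K)$ and charges a small ball around each of its elements.

\begin{lemma}\label{lem.fixed}
For every composition structure $\eta,$ the following statements hold.
\begin{enumerate}[label=(\roman*),noitemsep]
    \item For $\Pi(\cdot|\eta)$-almost every $f,$ there is an $h\in\mF(\eta,K)$ with $\|f-h\|_\infty\leq c_q\eps_n(\eta).$
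    \item For every $h\in\mF(\eta,K),$
    \begin{align*}
        \Pi\big(B(h,c_q\eps_n(\eta))\,\big|\,\eta\big)\geq e^{-(|\bd|_1-1)n\eps_n(\eta)^2}.
    \end{align*}
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec.main}

Let $\phi$ be the standard normal density. Under the regression function $f,$ the sample has density $p_f:=\prod_{i=1}^n\phi(y_i-f(\bx_i))$ with respect to $\nu:=(\mu\otimes\mathrm{Leb})^{\otimes n},$ and we write $\E_f$ for the expectation. For a measurable set $\mM$ of structures, put
\begin{align*}
    p_\Pi:=\int p_f\,\Pi(df),\qquad p_\mM:=\int_\mM\int p_f\,\Pi(df|\eta)\,\pi(\eta)\,d\eta.
\end{align*}
With all densities evaluated at the sample, Bayes' formula reads
\begin{align*}
    \Pi(\mA|\bX,\bY)=\int_\mA\frac{p_f}{p_\Pi}\,\Pi(df),\qquad
    \Pi(\eta\in\mM|\bX,\bY)=\frac{p_\mM}{p_\Pi}.
\end{align*}
From now on $n\geq3$ and $D_n:=\log(2\log n).$

\begin{assump}\label{ass.prior}
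The density $\gamma$ is positive, does not depend on $n,$ and is constant in $\bbeta$ for each graph $\lambda.$ Moreover, $\int\sqrt{\gamma(\eta)}\,d\eta<\infty.$
\end{assump}

\begin{assump}\label{ass.rate}
There are constants $\kappa(\beta,r,K)>0$ and $Q\geq1,$ not depending on $n,$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
    \item For all $\alpha,\beta,r,$ we have $\eps_n(\alpha,\beta,r)\geq\kappa(\beta,r,K)\,n^{-\beta\alpha/(2\beta\alpha+r)}.$
    \item If $|\bd|_1\leq D_n$ and $\bbeta,\bbeta'\in I(\lambda)$ satisfy $0\leq\beta_i-\beta_i'\leq1/\log^2n$ for all $i,$ then $\eps_n(\lambda,\bbeta')\leq Q\eps_n(\lambda,\bbeta).$
\end{enumerate}
\end{assump}

These conditions follow from Assumptions~1 and~2 in \cite{FSH23}. There, $\kappa$ is a specific constant coming from the entropy of H\"older balls, and (ii) includes a monotonicity condition. We need neither requirement.

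Quantities belonging to the true structure $\eta^*$ carry a star. The first theorem shows that the posterior concentrates on the structures in
\begin{align*}
    \mM_n(C):=\big\{\eta:\ \eps_n(\eta)\leq C\eps_n(\eta^*),\ |\bd|_1\leq D_n\big\}.
\end{align*}

\begin{theorem}[Model selection]\label{thm.selection}
Suppose that the DGP prior $\Pi$ satisfies Assumptions~\ref{ass.prior} and~\ref{ass.rate}. Fix $\eta^*=(\lambda^*,\bbeta^*)$ with $\bbeta^*\in(\beta_-,\beta_+]^{q^*+1}$ and $\eps_n(\eta^*)\leq1$ for large $n.$ There is a constant $C=C(\eta^*)$ such that, for all sufficiently large $n,$
\begin{align*}
    \sup_{f^*\in\mF(\eta^*,K)}\E_{f^*}\big[\Pi\big(\eta\notin\mM_n(C)\,\big|\,\bX,\bY\big)\big]\leq e^{-n\eps_n(\eta^*)^2}.
\end{align*}
\end{theorem}

\begin{theorem}[Posterior contraction]\label{thm.contraction}
Let $a_n:=D_n\oK^{D_n}=(2\log n)^{\log\oK}\log(2\log n).$ Under the conditions of Theorem~\ref{thm.selection}, there is a constant $L=L(\eta^*)$ such that, for all sufficiently large $n,$
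\begin{align*}
    \sup_{f^*\in\mF(\eta^*,K)}\E_{f^*}\Big[\Pi\Big(\|f-f^*\|_{L^2(\mu)}\geq La_n\eps_n(\eta^*)\,\Big|\,\bX,\bY\Big)\Big]\leq2e^{-n\eps_n(\eta^*)^2}.
\end{align*}
\end{theorem}

By \eqref{eq.rate} and Assumption~\ref{ass.rate}~(i), there is an $s=s(\eta^*)>0$ such that
\begin{align}\label{eq.power}
    n\eps_n(\eta^*)^2\geq n^s\quad\text{for all sufficiently large } n.
\end{align}
Both bounds therefore tend to zero. Theorems~1 and~2 of \cite{FSH23} assert this convergence for $\bbeta^*\in(\beta_-,\beta_+)^{q^*+1}$ and $\eps_n(\eta^*)\leq1/(4Q),$ with the factor $(\log n)^{1+\log K}$ in place of $a_n.$ For $K\geq1,$ the factor $a_n$ is smaller by the order $\log n/\log\log n,$ so both results follow. So do the nearly minimax rates deduced from them in \cite{FSH23}.

\begin{remark}
The radius is introduced in \cite{FSH23} as any $K>0,$ but the proof there takes $K\geq1,$ both in its composition lemma and in the bound $K^q\leq(2\log n)^{\log K}.$ Since $a_n=o((\log n)^{1+\log K})$ whenever $K>1/e,$ we obtain the printed statement on this larger range. For $K\leq1/e$ we claim only the factor $a_n=\log(2\log n).$ Some restriction has to be read into the printed statement: for $K<1/e$ it asserts a rate $o(\eps_n(\eta^*)),$ which is impossible whenever $\eps_n(\eta^*)$ has the order of the minimax rate.
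\end{remark}

\begin{remark}
Remark~1 of \cite{FSH23} replaces the H\"older balls by subsets, in order to treat fractional Brownian motion. Our proofs apply unchanged to subsets that are nested as in Lemma~\ref{lem.comp}~(i) and stable under multiplication by constants in $[0,1].$ The intersections of H\"older and Sobolev balls used there have both properties.
\end{remark}

The theorems rest on two estimates. The first is \eqref{eq.intro}. It concerns the expected posterior density
\begin{align*}
    T(f,g):=\E_g\Big[\frac{p_f}{p_\Pi}\Big]=\int\frac{p_f\,p_g}{p_\Pi}\,d\nu.
\end{align*}
This expression is symmetric in $f$ and $g,$ which suggests bounding one factor $\sqrt{p_\Pi}$ by the prior mass near $f$ and the other by the prior mass near $g.$

\begin{lemma}[Two-point bound]\label{lem.two}
Let $\Pi$ be any prior on the continuous functions on $[-1,1]^d.$ For continuous $f,g:[-1,1]^d\to[-1,1]$ and any $\rho>0$ such that the denominator is positive,
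\begin{align*}
    T(f,g)\leq\frac{\exp\big(2n\rho^2-n\|f-g\|^2_{L^2(\mu)}/32\big)}{\sqrt{\Pi(B(f,\rho))\,\Pi(B(g,\rho))}}.
\end{align*}
\end{lemma}

The second estimate transfers Lemma~\ref{lem.fixed}~(ii) to the mixture by integrating over slightly smaller smoothness indices. The room available below $\beta\in[\beta_-,\beta_+]$ and the volume of the box over which we integrate are
\begin{align*}
    w(\beta):=\beta-(\beta_-\vee\lfloor\beta\rfloor)\in[0,1],\qquad v_n(\eta):=\prod_{i=0}^q\frac{w(\beta_i)}{\log^2n}.
\end{align*}
The function $w$ is positive on $(\beta_-,\beta_+]$ and consists of finitely many linear pieces of slope one. Hence the average $W$ of $w^{-1/2}$ over $[\beta_-,\beta_+]$ satisfies $1\leq W<\infty.$

\begin{lemma}[Prior mass]\label{lem.mass}
Let $\Pi$ be the DGP prior and let Assumptions~\ref{ass.prior} and~\ref{ass.rate} hold. For every $\eta$ with $|\bd|_1\leq D_n$ and every $h\in\mF(\eta,K),$
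\begin{align*}
    \Pi\big(B(h,Qc_q\eps_n(\eta))\big)\geq\pi(\eta)\,v_n(\eta)\,e^{-Q^2|\bd|_1n\eps_n(\eta)^2}.
\end{align*}
\end{lemma}

\section{Prior mass, entropy and tempering}\label{sec.disc}

Restricting the marginal likelihood to a neighborhood of $f^*$ and applying Jensen's inequality is a standard step, see Lemma~8.1 in \cite{GGV00}. Inverse square-root moments of the likelihood ratio are used for this purpose in \cite{X08a,X08b}. Lemma~\ref{lem.two} performs the step at the truth and at the alternative simultaneously. The resulting integral can be evaluated, and it already contains the exponential decay for which tests are usually constructed.

Integrating \eqref{eq.intro} leads to the quantity on the left of
\begin{align*}
    \int\frac{\Pi(df)}{\sqrt{\Pi(B(f,\rho))}}\leq\sum_j\sqrt{\Pi(\mA_j)}.
\end{align*}
The inequality holds for every countable measurable partition into sets $\mA_j$ of sup-norm diameter at most $\rho,$ because $\mA_j\subseteq B(f,\rho)$ for $f\in\mA_j.$ Sums as on the right, over Hellinger covers, are the measure of complexity in \cite{W04,WLP07}. Our argument can thus be read as a version of theirs that needs no partition. Complexity is still being controlled: by the usual packing argument, a set in which every ball has large prior mass has small entropy. We simply never have to compute this entropy.

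For tempered posteriors, prior mass near the truth suffices, whereas the ordinary posterior can be misled by the prior far from the truth \cite{Z06,BPY19}. Inequality \eqref{eq.intro} shows that in model \eqref{eq.model} this can only be caused by functions whose own neighborhoods have very small prior mass. For the DGP prior, Lemma~\ref{lem.mass} controls such functions within $\mM_n(C).$ The other structures are discarded by the familiar principle that sets of sufficiently small prior mass have small posterior mass, see Theorem~8.20 in \cite{GV17}. In \eqref{eq.CS} below, we derive this principle from Lemma~\ref{lem.two} as well.

\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec.model}}

\begin{proof}[Proof of Lemma~\ref{lem.comp}]
\textit{(i):} We have $\lfloor\beta'\rfloor=\lfloor\beta\rfloor.$ As the cube has diameter $2,$ we also have $2^{s'}[g]_{s'}\leq2^s[g]_s$ for $0<s'\leq s.$ The claim follows from \eqref{eq.holder}.

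\textit{(ii):} We first check that every $u\in\mC_r^\beta(K)$ satisfies $[u]_{\beta\wedge1}\leq K.$ For $\beta\leq1,$ this is contained in \eqref{eq.holder}. For $\beta>1,$ it suffices that $\sum_k\|\partial_ku\|_\infty\leq K,$ and for $\beta>2$ this is again contained in \eqref{eq.holder}. For $1<\beta\leq2,$ the mean value theorem gives a point where $|\partial_ku|\leq\|u\|_\infty.$ Thus $\|\partial_ku\|_\infty\leq\|u\|_\infty+2^{\beta-1}[\partial_ku]_{\beta-1},$ and the sum over $k$ is at most $K.$

Let $e_i:=\sup_{\bx}|g_i\circ\cdots\circ g_0(\bx)-h_i\circ\cdots\circ h_0(\bx)|_\infty.$ Then $e_0\leq4\eps^{1/\alpha_0},$ and the triangle inequality gives
\begin{align*}
    e_i\leq4\eps^{1/\alpha_i}+Ke_{i-1}^{\beta_i\wedge1},\quad 1\leq i\leq q.
\end{align*}
Since $(\beta_i\wedge1)/\alpha_{i-1}=1/\alpha_i,$ $c_{i-1}\geq1$ and $4+Kc_{i-1}\leq c_i,$ induction yields $e_i\leq c_i\eps^{1/\alpha_i}.$ Now take $i=q$ and use $\alpha_q=1.$
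\end{proof}

\subsection{Proofs for Section~\ref{sec.DGP}}

We use the following consequence of the Cameron--Martin formula, see Lemma~5.2 in \cite{VZ08}. If $G$ is a centered Gaussian element of a separable Banach space with RKHS $\bbH,$ then
\begin{align}\label{eq.shift}
    \P(\|G-g\|\leq\delta)\geq e^{-\|g\|_\bbH^2/2}\,\P(\|G\|\leq\delta)\quad\text{for all } g\in\bbH,\ \delta>0.
\end{align}
The device of shrinking $h_{ij}$ in the next proof is taken from \cite{FSH23}.

\begin{proof}[Proof of Lemma~\ref{lem.fixed}]
By \eqref{eq.rate}, $\delta_i\leq\eps_n(\eta)^{1/\alpha_i}.$ Almost surely, each $G_{ij}$ is within $2\delta_i$ of an element of $\mC_{t_i}^{\beta_i}(K),$ so (i) follows from Lemma~\ref{lem.comp}~(ii).

For (ii), the same lemma and the independence of the at most $|\bd|_1-1$ components reduce the claim to
\begin{align}\label{eq.component}
    \P\big(\|G_{ij}-h_{ij}\|_\infty\leq4\delta_i\big)\geq e^{-n\eps_n(\eta)^2}.
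\end{align}
If $2\delta_i\geq1,$ the probability equals one. Otherwise, $u:=(1-2\delta_i)h_{ij}$ belongs to $\mC_{t_i}^{\beta_i}(K)$ and
\begin{align*}
    B(u,2\delta_i)\subseteq\mD_i(\eta,K)\cap B(h_{ij},4\delta_i).
\end{align*}
Conditioning on $\mD_i(\eta,K)$ can only increase the probability of its subsets. Moreover, $B(u,2\delta_i)$ contains $B(g,\delta_i)$ for each $g\in\bbH^{(\beta_i,t_i)}\cap B(u,\delta_i).$ Applying \eqref{eq.shift} and optimizing over $g,$ we bound the left side of \eqref{eq.component} from below by $\exp(-\varphi^{(\beta_i,t_i,K)}(\delta_i)).$ Now \eqref{eq.conc} and \eqref{eq.rate} give \eqref{eq.component}.
\end{proof}

\subsection{Proofs for Section~\ref{sec.main}}

\begin{proof}[Proof of Lemma~\ref{lem.two}]
Let $\Pi_f$ be the prior conditioned on $B(f,\rho).$ Since $p_\Pi\geq\Pi(B(f,\rho))\int p_{f'}\,\Pi_f(df'),$ Jensen's inequality gives
\begin{align*}
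    p_\Pi^{-1/2}\leq\Pi(B(f,\rho))^{-1/2}\int p_{f'}^{-1/2}\,\Pi_f(df').
\end{align*}
Multiply this by the same bound for $g.$ By Tonelli's theorem, it remains to show that, for all $f'\in B(f,\rho)$ and $g'\in B(g,\rho),$
\begin{align}\label{eq.four}
    \int\frac{p_f\,p_g}{\sqrt{p_{f'}\,p_{g'}}}\,d\nu\leq\exp\big(2n\rho^2-n\|f-g\|_{L^2(\mu)}^2/32\big).
\end{align}
Both sides are $n$-th powers, so we may take $n=1.$ Fix $\bx$ and let $\Delta,u,v$ be the values of $f-g,$ $f'-f,$ $g'-g$ at $\bx.$ In the variable $z=y-(f(\bx)+g(\bx))/2,$ the integrand equals
\begin{align*}
    \phi(z)\exp\Big(-\frac{(u+v)z}{2}-\frac{\Delta^2}{8}+\frac{\Delta(u-v)}{4}+\frac{u^2+v^2}{4}\Big).
\end{align*}
Its integral over $z$ is
\begin{align*}
    \exp\Big(\frac{(u+v)^2}{8}-\frac{\Delta^2}{8}+\frac{\Delta(u-v)}{4}+\frac{u^2+v^2}{4}\Big)
    \leq\exp\Big(\frac{3(u^2+v^2)}{4}-\frac{\Delta^2}{16}\Big),
\end{align*}
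where we used $\Delta(u-v)/4\leq\Delta^2/16+(u-v)^2/4.$ Since $|u|,|v|\leq\rho,$ $|\Delta|\leq2$ and $e^{-t}\leq1-t/2$ on $[0,1],$ the right side is at most $e^{2\rho^2}(1-\Delta^2/32).$ Integrating with respect to $\mu$ and using $1-t\leq e^{-t}$ proves \eqref{eq.four}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.mass}]
We may assume that $v_n(\eta)>0.$ The box $J:=\prod_{i=0}^q(\beta_i-w(\beta_i)/\log^2n,\,\beta_i]$ lies in $I(\lambda)$ and has volume $v_n(\eta).$ Let $\eta'=(\lambda,\bbeta')$ with $\bbeta'\in J.$ Then $h\in\mF(\eta',K)$ by Lemma~\ref{lem.comp}~(i), and the assumptions give $\gamma(\eta')=\gamma(\eta)$ and $\eps_n(\eta')\leq Q\eps_n(\eta).$ By \eqref{eq.pi} and Lemma~\ref{lem.fixed}~(ii),
\begin{align*}
    \pi(\eta')\geq\pi(\eta)e^{-Q^2n\eps_n(\eta)^2},\qquad
    \Pi\big(B(h,Qc_q\eps_n(\eta))\,\big|\,\eta'\big)\geq e^{-(|\bd|_1-1)Q^2n\eps_n(\eta)^2}.
\end{align*}
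Integrate the product of these bounds over $\bbeta'\in J.$
\end{proof}

In the remaining proofs, $\eps:=\eps_n(\eta^*)$ and $f^*\in\mF(\eta^*,K).$ No constant and no threshold on $n$ depends on $f^*.$

\begin{proof}[Proof of Theorem~\ref{thm.selection}]
Put $A:=Qc_{q^*}+Q^2|\bd^*|_1+2$ and $C:=2A.$ The quantity $\gamma(\eta^*)\exp(-e^{e^{|\bd^*|_1}})v_n(\eta^*)$ is a positive constant times a fixed power of $\log n.$ By \eqref{eq.power}, it exceeds $e^{-n\eps^2}$ for large $n.$ As also $|\bd^*|_1\leq D_n$ for large $n,$ Lemma~\ref{lem.mass} and \eqref{eq.pi} give
\begin{align}\label{eq.truth}
    \Pi(B(f^*,A\eps))\geq z_n^{-1}e^{-An\eps^2}.
\end{align}
Hence $T(f^*,f^*)\leq z_ne^{3A^2n\eps^2}$ by Lemma~\ref{lem.two}.

Let $\mM$ be the complement of $\mM_n(C)$ and $\pi(\mM):=\int_\mM\pi(\eta)\,d\eta.$ On $\mM$ we have $\Psi_n\geq C^2n\eps^2\wedge n^2,$ and this minimum equals $C^2n\eps^2$ for large $n$ because $\eps\leq1.$ Thus $\pi(\mM)\leq z_n^{-1}e^{-4A^2n\eps^2}.$ Since $p_\mM\leq p_\Pi$ and $\int p_\mM\,d\nu=\pi(\mM),$ the Cauchy--Schwarz inequality yields
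\begin{align}\label{eq.CS}
    \E_{f^*}\big[\Pi(\eta\in\mM|\bX,\bY)\big]
    \leq\int p_{f^*}\sqrt{\frac{p_\mM}{p_\Pi}}\,d\nu
    \leq\sqrt{T(f^*,f^*)\,\pi(\mM)}.
\end{align}
The right side is at most $e^{-A^2n\eps^2/2}\leq e^{-n\eps^2}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.contraction}]
Keep $A$ and $C=2A$ from the previous proof, let $n$ be large, and set
\begin{align*}
    \rho:=8QCa_n\eps,\qquad \mA:=\big\{f:\|f-f^*\|_{L^2(\mu)}\geq13\rho\big\}.
\end{align*}
Let $\eta\in\mM_n(C)$ satisfy $v_n(\eta)>0,$ which excludes only a null set. From $q+1\leq|\bd|_1\leq D_n\leq a_n$ and $\eps_n(\eta)\leq C\eps,$ we get $Qc_q\eps_n(\eta)\leq\rho/2$ and $Q^2|\bd|_1\eps_n(\eta)^2\leq\rho^2.$ By Lemma~\ref{lem.fixed}~(i), for $\Pi(\cdot|\eta)$-almost every $f,$ the ball $B(f,\rho)$ contains $B(h,\rho/2)$ for some $h\in\mF(\eta,K).$ Lemma~\ref{lem.mass} and \eqref{eq.truth} therefore give
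\begin{align*}
    \Pi(B(f,\rho))\geq\pi(\eta)v_n(\eta)e^{-n\rho^2},\qquad \Pi(B(f^*,\rho))\geq z_n^{-1}e^{-n\rho^2}.
\end{align*}
If in addition $f\in\mA,$ then Lemma~\ref{lem.two}, $13^2/32>5$ and $z_n\pi(\eta)\leq\gamma(\eta)$ imply
\begin{align*}
    T(f,f^*)\,\pi(\eta)\leq e^{(2-5+1)n\rho^2}\sqrt{\frac{z_n\pi(\eta)}{v_n(\eta)}}\leq e^{-2n\rho^2}\sqrt{\frac{\gamma(\eta)}{v_n(\eta)}}.
\end{align*}
On each cube $I(\lambda),$ the density $\gamma$ is constant and $v_n^{-1/2}$ has average $(W\log n)^{q+1}.$ By Theorem~\ref{thm.selection} and Tonelli's theorem,
\begin{align*}
    \E_{f^*}\big[\Pi(\mA|\bX,\bY)\big]
    &\leq e^{-n\eps^2}+\int_{\mM_n(C)}\int_\mA T(f,f^*)\,\Pi(df|\eta)\,\pi(\eta)\,d\eta\\
    &\leq e^{-n\eps^2}+e^{-2n\rho^2}(W\log n)^{D_n}\int\sqrt{\gamma(\eta)}\,d\eta.
\end{align*}
The last integral is a finite constant, $(W\log n)^{D_n}=\exp(O((\log\log n)^2)),$ and $\rho\geq\eps.$ By \eqref{eq.power}, the second term is at most $e^{-n\eps^2}$ for large $n.$ This proves the theorem with $L=104\,QC.$
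\end{proof}

\end{document}
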